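\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\GK}{\operatorname{GKdim}}

\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
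\numberwithin{equation}{section}

\begin{document}

\title[Strong quantization of orbital varieties]{A strongly quantizable orbital variety\\ in every classical nilpotent orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a complex simple Lie algebra. An orbital variety of $\g$ is strongly quantizable if its coordinate ring is the associated graded of a highest weight module. In 1998, Joseph found such a variety in the minimal nilpotent orbit, and raised the problem of finding one in every nilpotent orbit. We solve this problem for all classical $\g$, and in types $G_2$ and $E_6$. The module can always be chosen simple, and the variety Cohen--Macaulay. For rigid classical orbits we give the equations of the variety, the relations of the module, and a product formula for its character. The rigid orbits of $F_4, E_7, E_8$ are not treated.

The relations are ``holes'' in the spirit of Khare and Teja, but are attached to orthogonal sets of non-simple roots. Their symbols are minors of symmetric matrices. Holes also show that the variety has to be chosen with care: we exhibit an orbital variety of $\mathfrak{sl}_7$ whose character is not a shift of the character of any module.
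\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All Lie algebras and varieties below are complex. Let $\g = \n^- \oplus \h \oplus \n$ be reductive, with roots $\Delta$, simple roots $\{\alpha_i : i \in I\}$, fundamental weights $\varpi_i$ and Weyl vector $\rho$. A subset $J \subseteq I$ gives a parabolic subalgebra $\fp_J = \fl_J \oplus \m_J$, whose Levi factor has roots $\Delta_J$ and Weyl group $W_J$. The Verma, parabolic Verma and simple modules of highest weight $\lambda$ are $M(\lambda)$, $M(\lambda,J)$ and $L(\lambda)$. A \emph{maximal vector} is a nonzero weight vector killed by $\n$.

Precise statements of the results are collected in Section~\ref{Smain}.

\subsection{Orbital varieties}

Let $\bO \subseteq \g$ be a nilpotent orbit. By an \emph{orbital variety} of $\bO$ we mean the closure of an irreducible component of $\bO \cap \n$. Every such component has dimension $\frac12 \dim \bO$, and is Lagrangian in $\bO$ \cite{Jo84,Sp}. The orbit method therefore suggests that it should come from a representation.

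The candidates are highest weight modules. Use an invariant form to identify $S(\n^-) = \C[\n]$, so that the coordinate function on $\g_\alpha$ has weight $-\alpha$. If $M(\lambda) \twoheadrightarrow V$, then the PBW filtration of $U\g$ induces a filtration of $V$, and
\[
\gr V = \C[\n]/I_V, \qquad \ch V = e^\lambda \ch (\C[\n]/I_V)
\]
for a homogeneous ideal $I_V$. The zero set of $I_V$ is the associated variety of $V$, and its dimension is $\GK V$. Its components are orbital varieties \cite{BB,Jo84}. If $\lambda$ is \emph{$J$-scalar}, meaning that $\langle \lambda, \alpha_j^\vee \rangle = 0$ for all $j \in J$, then $\gr M(\lambda,J) = \C[\m_J]$.

\subsection{Quantization}

We say that $V$ \emph{strongly quantizes} an orbital variety $X$ if $I_V$ is the prime ideal of $X$, that is, if $\gr V = \C[X]$; see \cite{JM}. In that case
\begin{equation}\label{Echar}
\ch V = e^\lambda \ch \C[X].
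\end{equation}
Some authors \cite{BS,Jo98} take \eqref{Echar} as the definition. Our positive results give the equality of ideals, and our negative result rules out even \eqref{Echar}.

Joseph \cite{Jo98} determined the strongly quantizable orbital varieties of the minimal nonzero orbit. He found that some orbital varieties are not strongly quantizable, but that at least one always is. He expressed the hope that the second statement holds in general.

\begin{question}[Joseph \cite{Jo98}]\label{QJoseph}
Does every nilpotent orbit have a strongly quantizable orbital variety?
\end{question}

For a Richardson orbit one can take a nilradical $\m_J$, which settles type $A$. The difficulty lies with the rigid orbits, which are not reached by parabolic induction. Apart from the minimal orbit \cite{Jo98,LSS}, earlier examples come from the Wallach representations, where $\m_J$ is abelian \cite{Jo92,Wa}, and from hypersurfaces in nilradicals \cite{BS,JM,Pe}. Joseph's motivation was to obtain completely prime primitive ideals. These have been constructed for all orbits by other methods, see \cite{Lo,Mc,Pr}. However, those methods quantize functions on the orbit, and they do not determine the ideal $I_V$ of a highest weight module.

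In type $A$ one can ask for more. Joseph and Melnikov \cite{JM} posed the problem of showing that \emph{all} orbital varieties of $\mathfrak{sl}_n$ are strongly quantizable, and solved it for hypersurfaces. Benlolo \cite{Be} had shown that non-simple modules are needed for this, already over $\mathfrak{sl}_6$.

\subsection{Holes, and their symbols}

Our relations resemble those studied by Khare and Teja \cite{KT}. They call a set $H$ of pairwise orthogonal simple roots a \emph{hole} of $V$ if $M(\lambda)$ has a maximal vector of weight $s_H \bullet \lambda$, where $s_H = \prod_{\gamma \in H} s_\gamma$, and this vector vanishes in $V$. Their higher order Verma modules are the modules whose only relations are holes. When the minimal holes are mutually orthogonal, these relations behave like independent equations in a polynomial ring, and the character can be read off from a commutative resolution.

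The symbol of such a relation is a monomial, so it cannot define an interesting irreducible variety. This changes if $H$ may contain non-simple roots, and if we work inside a parabolic Verma module. For example, let $\g = \mathfrak{sl}_4$, $J = \{1,3\}$, $\lambda = -\varpi_2$ and $H = \{\varepsilon_1 - \varepsilon_3, \varepsilon_2 - \varepsilon_4\}$. Then $M(\lambda,J)$ has a maximal vector of weight $s_H \bullet \lambda$, and its symbol is the $2 \times 2$ determinant on $\m_J$. We use the word ``hole'' for these relations too.

Given a classical orbit, we place one hole on each pair of columns of its Young diagram. These holes lower $\lambda$ in mutually orthogonal directions, and their symbols cut out an orbital variety of the orbit.

\section{Main results}\label{Smain}

Our first result answers Question~\ref{QJoseph} for all but three simple Lie algebras.

\begin{utheorem}\label{TA}
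Let $\g$ be simple of type $A_n, B_n, C_n, D_n, G_2$ or $E_6$, and let $\bO \subseteq \g$ be a nilpotent orbit. There exist an orbital variety $X$ of $\bO$ and a weight $\lambda \in \h^*$ such that
\[
\gr L(\lambda) = \C[X],
\]
and such that this ring is Cohen--Macaulay.
\end{utheorem}

The core of the proof is an explicit construction for $\g = \mathfrak{sp}(E)$ or $\mathfrak{so}(E)$, where $E$ has a nondegenerate form $\langle \cdot, \cdot \rangle$. Let $\bO$ be an orbit whose Young diagram has columns of pairwise distinct lengths; the rows are the Jordan blocks. After appending a zero if necessary, list the column lengths as
\[
a_1 > b_1 > \cdots > a_m > b_m \geq 0 \quad \text{for } \mathfrak{sp}(E), \qquad
b_0 > a_1 > b_1 > \cdots > a_m > b_m \geq 0 \quad \text{for } \mathfrak{so}(E).
\]
We assume $m \geq 1$, which only excludes the zero orbit of $\mathfrak{so}(E)$. The usual parity condition on the partition says that $a_i \equiv b_i \pmod 2$. Put
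\[
k_i := \frac{a_i + b_i}{2}, \qquad r_i := \frac{a_i - b_i}{2} = k_i - b_i \geq 1, \qquad
c := \sum_{i=1}^m \binom{r_i + 1}{2}.
\]
In the symplectic case, all objects with index $0$ are to be omitted.

\begin{defn}\hfill
\begin{enumerate}
\item Write $E = E_m \oplus \cdots \oplus E_1 \oplus E_0 \oplus E_{-1} \oplus \cdots \oplus E_{-m}$, where $\dim E_{\pm i} = k_i$ for $i \geq 1$, $\dim E_0 = b_0$, and $\langle E_i, E_j \rangle = 0$ unless $i + j = 0$. Let $\fp_J = \fl \oplus \m$ be the block upper triangular subalgebra of $\g$.

\item Let $E^{(i)} := \bigoplus_{|j| \leq i} E_j$. It has $d_i + 1$ summands, where $d_i := 2i-1$ for $\mathfrak{sp}(E)$ and $d_i := 2i$ for $\mathfrak{so}(E)$. Each $x \in \m$ induces an operator $x_{(i)}$ on the subquotient $E^{(i)}$ of $E$. Define a symmetric bilinear form $q_i = q_i(x)$ on $E_{-i}$ by
\[
q_i(u,v) := \langle x_{(i)}^{d_i} u, v \rangle.
\]
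Let $\mathcal{I} \subseteq \C[\m]$ be the ideal generated by the minors of size $b_i + 1$ of $q_i$, for $1 \leq i \leq m$.

\item In the standard coordinates $\varepsilon_p$, define $\lambda$ by $\lambda + \rho := (S_m, \dots, S_1, S_0)$, where
\[
S_i := \left( \tfrac{a_i}{2}, \tfrac{a_i}{2} - 1, \dots, 1 - \tfrac{b_i}{2} \right) \quad (i \geq 1), \qquad
S_0 := \left( \tfrac{b_0}{2} - 1, \tfrac{b_0}{2} - 2, \dots \right).
\]
Here $S_0$ is the Weyl vector of $\mathfrak{so}(E_0)$, so $\lambda$ is $J$-scalar. The positions occupied by $S_i$ form the \emph{$i$th block}. For $i \geq 1$, let $\beta_i := 2 \sum_p \varepsilon_p$, summed over the last $b_i + 1$ positions of the $i$th block.
\end{enumerate}
\end{defn}

\begin{utheorem}\label{TB}
With the above notation, the following hold.
\begin{enumerate}
\item The ideal $\mathcal{I}$ is prime. Its zero set $X$ is a Cohen--Macaulay orbital variety of $\bO$, of codimension $c$ in $\m$.

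\item For $1 \leq i \leq m$, the module $M(\lambda,J)$ has a maximal vector $w_i$ of weight $\lambda - \beta_i$, and
\[
L(\lambda) = M(\lambda,J) \Big/ \sum_{i=1}^m U\g \cdot w_i, \qquad \gr L(\lambda) = \C[X].
\]

\item One has $\ch L(\lambda) = \ch M(\lambda,J) \cdot \prod_{i=1}^m \kappa_i$, where $\kappa_i$ is the polynomial
\[
\kappa_i := \prod_{p \leq q} (1 - y_p y_q) \sum_{\mu \,:\, \ell(\mu) \leq b_i} s_{2\mu}(y).
\]
Here $y_p = e^{-\varepsilon_p}$, the indices $p,q$ run over the $i$th block, and $s_{2\mu}$ is a Schur polynomial.
\end{enumerate}
\end{utheorem}

\begin{example}
Take the rigid orbit with partition $(3,3,2,1,1)$ in $\mathfrak{sp}_{10}$. Its columns are $5,3,2,0$, so $\lambda + \rho = (1; \frac52, \frac32, \frac12, -\frac12)$ and $\dim \m = 19$. Among the coordinates on $\m$ are a symmetric $4 \times 4$ matrix $q$ and a vector $u \in \C^4$. The variety $X$ is given by $\det q = u^T q u = 0$, and has dimension $17$.
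\end{example}

\begin{remark}
The vectors $w_i$ are holes. Indeed, write $\nu = \lambda + \rho$. Let $H_i$ consist of the roots $\varepsilon_p + \varepsilon_q$ with $p < q$ in the $i$th block and $\nu_p + \nu_q = 2$. If this block has an entry $\nu_p = 1$, adjoin $\varepsilon_p$ in type $B_n$, $2\varepsilon_p$ in type $C_n$, and both $\varepsilon_p \pm \varepsilon_n$ in type $D_n$. Then $H_i$ is an orthogonal set, and $s_{H_i} \bullet \lambda = \lambda - \beta_i$. Theorem~\ref{TB}(3) has one factor for each hole, in analogy with the Koszul character formula of \cite{KT} for orthogonal holes.
\end{remark}

\begin{remark}
Several ingredients have antecedents. For $\g = \mathfrak{sp}(E)$ and $m = 1$, the modules $L(\lambda)$ are Wallach representations \cite{Wa}. Infinitesimal characters built from the columns of a partition are familiar from the work of Barbasch \cite{Ba} and McGovern \cite{Mc} on unipotent ideals. Describing classical orbits through chains of linear maps goes back to Kraft and Procesi \cite{KP}. What is new here is the choice of $X$, and the identification of its ideal with $I_{L(\lambda)}$.
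\end{remark}

Each hole imposes an affine condition on $\lambda$. In Theorem~\ref{TB} these conditions are independent, since the $\beta_i$ are orthogonal. For other orbital varieties they can be inconsistent, and this gives a negative answer to the problem of Joseph and Melnikov in small rank.

\begin{utheorem}\label{TC}
For every $n \geq 7$, there is an orbital variety $X$ of $\mathfrak{sl}_n$ such that no weight module has character $e^\lambda \ch \C[X]$, for any $\lambda \in \h^*$.
\end{utheorem}

\subsection{Organization}
Section~\ref{Sgeom} proves the geometric part of Theorem~\ref{TB}, and Section~\ref{Sholes} proves the rest. Section~\ref{SA} deduces Theorem~\ref{TA}, after treating the rigid orbits of $G_2$ and $E_6$. Section~\ref{SC} proves Theorem~\ref{TC} and records what remains open.

\section{Theorem~\ref{TB}(1): A determinantal orbital variety}\label{Sgeom}

Grade $\g = \bigoplus_j \g(j)$, with $\g(j)$ moving each summand of $E$ by $j$ places to the left. Then $\fl = \g(0)$ and $\m = \bigoplus_{j \geq 1} \g(j)$. For $x \in \m$, let $A_i : E_{-i} \to E_{-i+1}$ be the corresponding block of $x$. It is defined for $i \geq 2$ in the symplectic case, and for $i \geq 1$ in the orthogonal case. In the two cases, $\g(1)$ is freely parametrized by $(q_1, A_2, \dots, A_m)$ and by $(A_1, \dots, A_m)$ respectively.

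The forms $q_i$ depend only on the component of $x$ in $\g(1)$. Whenever $A_i$ is defined,
\begin{equation}\label{Epull}
q_i = - A_i^T q_{i-1} A_i,
\end{equation}
where $q_0$ is the given form on $E_0$.

We use two results from commutative algebra. First, the minors of size $b+1$ of a generic symmetric $k \times k$ matrix generate a perfect prime ideal of codimension $\binom{k-b+1}{2}$ \cite{Ku}. The matrices of rank exactly $b$ form a smooth open subset of its zero set. The second result is the following.

\begin{theorem}[{Generic perfection, \cite[Theorem 3.5]{BV}}]\label{Tperfect}
Let $\phi : Y \to Y'$ be a morphism of affine spaces, and $D \subseteq Y'$ a Cohen--Macaulay closed subvariety of codimension $c$. Every component of the scheme $\phi^{-1}(D)$ has codimension at most $c$. If all of them have codimension $c$, then $\phi^{-1}(D)$ is Cohen--Macaulay, and a free resolution of $\C[D]$ of length $c$ pulls back to a free resolution of $\C[\phi^{-1}(D)]$.
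\end{theorem}

\begin{proof}[Proof of Theorem~\ref{TB}(1)]
Let $X$ be the scheme defined by $\mathcal{I}$. It is the preimage under $(q_1, \dots, q_m)$ of a product of symmetric determinantal varieties. This product is Cohen--Macaulay of codimension $c$. Let $X^\circ \subseteq X$ be the open subscheme on which $\rk q_i = b_i$ for all $i$, and $q_{i-1} A_i$ is injective whenever $A_i$ is defined.\medskip

\noindent \textit{\underline{Step 1:} We have $\frac12 \dim \bO = \dim \m - c$.}\smallskip

Let $Q$ be the sum of the squares of the column lengths, and $N$ the number of odd rows. The centralizer of an element of $\bO$ has dimension $\frac12(Q+N)$ in $\mathfrak{sp}(E)$, and $\frac12(Q-N)$ in $\mathfrak{so}(E)$ \cite[\S 6.1]{CM}. In these two cases $N$ equals $2\sum_i r_i$ and $b_0 - 2\sum_i r_i$ respectively. Since $a_i^2 + b_i^2 = 2(k_i^2 + r_i^2)$, the centralizer has dimension
\[
\binom{b_0}{2} + \sum_{i=1}^m (k_i^2 + r_i^2 + r_i) = \dim \fl + 2c.
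\]

\noindent \textit{\underline{Step 2:} As sets, $X \subseteq \overline{\bO}$ and $X \cap \bO \subseteq X^\circ$.}\smallskip

Put $K_i := 2 \sum_{l > i} k_l$. For $z \in \bO$, the rank of $z^j$ is the number of boxes to the right of the $j$th column. Thus
\begin{equation}\label{Eranks}
\rk z^{d_i} = b_i + K_i, \qquad \rk z^{d_i + 1} = K_i.
\end{equation}
These exponents include all of $1, \dots, d_m + 1$.

Any $x \in \m$ preserves $F = \bigoplus_{l > i} E_l$ and $F^\perp$, and $\dim F = \operatorname{codim} F^\perp = K_i/2$. Hence
\begin{equation}\label{Ebound}
\rk x^j \leq \rk x_{(i)}^j + K_i \qquad \text{for all } j.
\end{equation}
Moreover, $x_{(i)}^{d_i+1} = 0$ and $\rk x_{(i)}^{d_i} = \rk q_i$. So if $x \in X$, then $\rk x^j \leq \rk z^j$ for all $j$. The partition of $\bO$ has a part equal to $1$, so it is not very even. The description of orbit closures in \cite[\S 6.2]{CM} now gives $x \in \overline{\bO}$.

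Next let $x \in X \cap \bO$. Then \eqref{Eranks} and \eqref{Ebound} force $\rk q_i = b_i$. If $A_i$ is defined, then $d_i - 1 = d_{i-1} + 1$, so $\rk x^{d_i - 1} = K_i + 2k_i$. By \eqref{Ebound}, $x_{(i)}^{d_i - 1}$ has rank at least $2k_i$. Modulo the $k_i$-dimensional space $E_i$, its only nonzero block is the map $E_{-i} \to E_{i-1} \cong E_{-i+1}^*$ given by $q_{i-1} A_i$. This map therefore has rank $k_i$, so $x \in X^\circ$.\medskip

\noindent \textit{\underline{Step 3:} The scheme $X^\circ$ is smooth and irreducible.}\smallskip

The components in $\g(j)$, $j \geq 2$, are unconstrained, so we ignore them. We build the rest in stages. In the symplectic case, start with the smooth irreducible variety of forms $q_1$ of rank $b_1$. In the orthogonal case, start with a point. Then adjoin the maps $A_i$ one at a time.

If $q_{i-1} A_i$ is injective, then the differential of \eqref{Epull} in the variable $A_i$, namely
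\[
B \mapsto - B^T q_{i-1} A_i - A_i^T q_{i-1} B,
\]
maps onto the symmetric matrices. As the locus $\rk q_i = b_i$ is smooth, each stage is smooth over the previous one. It remains to check that the fibres are nonempty and irreducible.

Fix $q_{i-1}$, and let $R$ be the quotient of $E_{-i+1}$ by the radical of $q_{i-1}$. This is a nondegenerate quadratic space of dimension $b_{i-1}$. The fibre is the product of a vector space with the set of injections $E_{-i} \to R$ along which the form pulls back to a form of rank $b_i$. A quadratic space of dimension $k_i$ and rank $b_i$ embeds in a nondegenerate one of dimension $2k_i - b_i = a_i$. Since $a_i < b_{i-1}$, there is an injection of the required kind whose image is fixed pointwise by a reflection of $R$. By Witt's theorem, $GL(E_{-i}) \times O(R)$ is transitive on these injections. Because of the reflection, so is the connected group $GL(E_{-i}) \times SO(R)$.\medskip

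\noindent \textit{\underline{Step 4:} Conclusion.}\smallskip

By Theorem~\ref{Tperfect} and Step~1, every component of $X$ has dimension at least $\frac12 \dim \bO$. By Step~2, $X \setminus \bO$ lies in a finite union of sets $\n \cap \bO'$ with $\dim \bO' < \dim \bO$, and these have smaller dimension. So $X \cap \bO$ is dense in $X$, and hence so is $X^\circ$. By Step~3, $X$ is irreducible and generically reduced. It lies in the closure of $\n \cap \bO$, so its dimension is exactly $\frac12 \dim \bO$, and its support is an orbital variety of $\bO$.

Theorem~\ref{Tperfect} now shows that $X$ is Cohen--Macaulay. Being generically reduced, it is reduced. Thus $\mathcal{I}$ is prime.
\end{proof}

\section{Theorem~\ref{TB}(2),(3): Holes, and the quantization}\label{Sholes}

\subsection{The symbol of a maximal vector}

We will not need formulas for the vectors $w_i$, because their symbols are determined by their weights.

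\begin{lemma}\label{Lsymbol}
Let $\g$ be semisimple, and let $(e,h,f)$ be an even $\mathfrak{sl}_2$-triple with $h \in \h$ dominant. Let $\g(j)$ be the $2j$-eigenspace of $\operatorname{ad} h$, and write $\bigoplus_{j \geq 0} \g(j) = \fp_J = \fl \oplus \m$. Let $Z \subseteq \C[\g(1)] \subseteq \C[\m]$ be a simple $\fl$-submodule of highest weight $-\beta$, which occurs only once in $\C[\g(1)]$.

Suppose $\lambda$ is $J$-scalar, and $w \in M(\lambda,J)$ is a maximal vector of weight $\lambda - \beta$. Then the symbol of $w$ lies in $Z$, and $Z \subseteq \gr(U\g \cdot w)$.
\end{lemma}

\begin{proof}
The action of $\fp_J$ preserves the filtration of $M(\lambda,J)$. On $\C[\m]$ it induces the natural action, twisted by the character $\lambda$. So the symbol $\sigma$ of $w$ is a nonzero $\n$-invariant function of weight $-\beta$.

Let $L$ be the Levi subgroup with Lie algebra $\fl$. By $\mathfrak{sl}_2$-theory, $L \cdot e$ is dense in $\g(1)$, and $[\m,y] = \bigoplus_{j \geq 2} \g(j)$ for $y \in L \cdot e$. Hence $\exp(\m) \cdot y$ is dense in $y + \bigoplus_{j \geq 2} \g(j)$ for these $y$. So every $\m$-invariant function on $\m$ lies in $\C[\g(1)]$, and in particular $\sigma$ does. By the multiplicity assumption, $\sigma \in Z$. Finally, $\gr(U\g \cdot w)$ is $\fl$-stable and contains $\sigma$.
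\end{proof}

\subsection{Existence of the holes}

We return to the setting of Theorem~\ref{TB}, and write $\nu := \lambda + \rho$. For $\mu \in \h^*$, set
\[
\theta(\mu) := \sum_{w \in W_J} \sgn(w) \ch M(w\mu - \rho).
\]
This is alternating under $W_J$, so it vanishes if a reflection in $W_J$ fixes $\mu$. We recall Jantzen's sum formula \cite{Ja77}, in the form given in \cite[Theorem 3.2]{Xi}. There are submodules $M^1 \supseteq M^2 \supseteq \cdots$ of $M(\lambda,J)$, with $M^1$ the maximal proper submodule, such that
\begin{equation}\label{EJantzen}
\sum_{j \geq 1} \ch M^j = \sum_{\gamma \in \Delta^+ \setminus \Delta_J \,:\, \langle \nu, \gamma^\vee \rangle \in \Z_{>0}} \theta(s_\gamma \nu).
\end{equation}

\begin{prop}\label{Pholes}
For each $1 \leq i \leq m$, there is a maximal vector $w_i \in M(\lambda,J)$ of weight $\lambda - \beta_i$ such that $\gr(U\g \cdot w_i)$ contains all minors of size $b_i + 1$ of $q_i$.
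\end{prop}

\begin{proof}
The Lie algebra of $E^{(i)}$ is generated by a subset of the Chevalley generators of $\g$, and $\lambda$ restricts to the weight attached to the columns up to $b_i$. The highest weight vector of $M(\lambda,J)$ generates the corresponding parabolic Verma module over this subalgebra. A maximal vector in that module is also killed by the remaining simple raising operators. So it suffices to treat $i = m$.

We first simplify \eqref{EJantzen}. Let $t_p$ denote the change of sign of the $p$th coordinate. Consider a root $\gamma$ occurring in \eqref{EJantzen}, whose first nonzero coordinate is in position $p$. This position lies in the $i$th block for some $i \geq 1$, and $|\nu_p| \leq a_i/2$.\medskip

\noindent \textit{\underline{Step 1:} The roots $\varepsilon_p \pm \varepsilon_q$, with $q$ in the $j$th block and $1 \leq j < i$, contribute zero.}\smallskip

Integrality gives $b_j \equiv a_i \pmod 2$, so $b_j \geq a_i + 2$. Hence $S_j$ contains both $\nu_p$ and $-\nu_p$. The reflection replaces $\nu_q$ by $\mp \nu_p$, which differs from $\nu_q$ because $\langle \nu, \gamma^\vee \rangle \neq 0$. So the $j$th block acquires a repeated entry.\medskip

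\noindent \textit{\underline{Step 2:} For fixed $p$, the roots $\varepsilon_p$, $2\varepsilon_p$, and $\varepsilon_p \pm \varepsilon_q$ with $q$ in the $0$th block, together contribute $\theta(t_p \nu)$ if $\nu_p \in \Z_{>0}$, and zero otherwise.}\smallskip

In type $C$ only $2\varepsilon_p$ is present, and the claim is clear. In types $B$ and $D$, consider $\varepsilon_p \pm \varepsilon_q$. As in Step~1, integrality implies that $|\nu_p|$ is an entry of $S_0$. If $|\nu_p| \neq \nu_q$, then the $0$th block of $s_\gamma \nu$ has two entries with the same absolute value, and the term vanishes. Otherwise, positivity forces $\gamma = \varepsilon_p + \varepsilon_q$ and $\nu_p = \nu_q > 0$, so that $s_\gamma \nu = t_q t_p \nu$.

In type $D$ this happens exactly when $\nu_p \in \Z_{>0}$. Since $S_0$ ends in $0$, the effect of $t_q$ is that of a double sign change in $W_J$, which has sign $+1$. So the term is $\theta(t_p \nu)$. In type $B$ it happens exactly when $\nu_p \in \frac12 + \Z_{\geq 0}$, and the term is $-\theta(t_p \nu)$ because $t_q$ is a reflection in $W_J$. The root $\varepsilon_p$ contributes $\theta(t_p \nu)$ for every $\nu_p > 0$, so only the integer values survive.\medskip

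\noindent \textit{\underline{Step 3:} The roots $\varepsilon_p + \varepsilon_q$ with $p < q$ in the $i$th block.}\smallskip

Here $\nu_p > \nu_q$ and $\nu_p + \nu_q > 0$. If $\nu_q = 0$, then the term is $-\theta(t_p \nu)$. Such terms are present exactly when $b_i$ is even and positive, and then they cancel all the terms of Step~2 for this block. If $\nu_q \neq 0$, then the term vanishes unless $-\nu_q$ is absent from $S_i$, that is, unless $\nu_q \geq b_i/2$. Thus the $i$th block contributes only the following terms to \eqref{EJantzen}:
\begin{itemize}
\item[(a)] $\theta(s_{\varepsilon_p + \varepsilon_q} \nu)$, for $p,q$ in the block with $\nu_p > \nu_q \geq b_i/2$;
\item[(b)] $\theta(t_p \nu)$, for $p$ in the block, and only if $b_i = 0$.
\end{itemize}\smallskip

\noindent \textit{\underline{Step 4:} The weight $\lambda - \beta_m$ is maximal among the weights of $M^1$.}\smallskip

Let $\zeta(\mu)$ be the sum of the coordinates of $\mu$ in the blocks $1, \dots, m$. The function $\zeta$ is $W_J$-invariant, and nonnegative on $\Delta^+$. A term of type (a) lowers $\zeta$ by $2(\nu_p + \nu_q)$, and a term of type (b) lowers it by $2\nu_p$. In both cases the drop is at least $2(b_i + 1)$.

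Hence the smallest drop is $2(b_m + 1)$, and exactly one term attains it. If $b_m > 0$, it is the term with $(\nu_p, \nu_q) = (\frac{b_m}{2} + 1, \frac{b_m}{2})$ in the $m$th block. If $b_m = 0$, it is the term of type (b) with $\nu_p = 1$. Sorting the $m$th block shows that this term is
\[
\pm \theta(\nu - \beta_m) = \pm \ch M(\lambda - \beta_m, J).
\]
All other terms involve only weights with smaller values of $\zeta$. So $\lambda - \beta_m$ occurs in \eqref{EJantzen}, and no higher weight does. The weights occurring in \eqref{EJantzen} are those of $M^1$. Hence any nonzero $w_m \in M^1$ of weight $\lambda - \beta_m$ is a maximal vector.\medskip

\noindent \textit{\underline{Step 5:} The symbol of $w_m$.}\smallskip

Let $h \in \h$ act on $E_{\pm i}$ by $\pm d_i$, so that $\operatorname{ad} h = 2j$ on $\g(j)$. Since $\dim E_i$ decreases as $|i|$ grows, these are the weights of an $\mathfrak{sl}_2$-module. Its simple summands have dimensions $d_i + 1$, so they carry invariant forms of the same symmetry type as the form on $E$. Hence $h$ belongs to an even $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\g$, and the multiplicity spaces are orthogonal. In particular, the stabilizer of $e$ in $L$ contains a copy of $SO(k_m)$, acting on $E_{-m}$ by the standard representation.

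The minors of size $b_m + 1$ of $q_m$ span a simple $GL(E_{-m})$-module $Z \subseteq \C[\g(1)]$ of highest weight $-\beta_m$. The other factors of $L$ act trivially on it. As $L \cdot e$ is dense in $\g(1)$, the multiplicity of $Z$ in $\C[\g(1)]$ is at most $\dim (Z^*)^{SO(k_m)}$. This is at most $1$, because $SO(k)$ is spherical in $GL(k)$. Now apply Lemma~\ref{Lsymbol}.
\end{proof}

\subsection{The Gelfand--Kirillov dimension}

To see that there are no further relations, we use a formula of Bai, Xiao and Xie. Given a real sequence $x = (x_1, \dots, x_s)$, set $x^- := (x_1, \dots, x_s, -x_s, \dots, -x_1)$. Let $h_1 \geq h_2 \geq \cdots$ be the column lengths of the Robinson--Schensted shape of $x^-$. By Greene's theorem, $h_1 + \cdots + h_j$ is the largest size of a union of $j$ strictly decreasing subsequences of $x^-$. Put $\mathsf{o}(h) := \lfloor h/2 \rfloor^2$ and $\mathsf{e}(h) := \lceil h/2 \rceil (\lceil h/2 \rceil - 1)$, and define
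\[
F_b(x) := \mathsf{o}(h_1) + \mathsf{e}(h_2) + \mathsf{o}(h_3) + \cdots, \qquad
F_d(x) := \mathsf{e}(h_1) + \mathsf{o}(h_2) + \mathsf{e}(h_3) + \cdots.
\]

\begin{theorem}[{Bai--Xiao--Xie \cite[\S\S 1.4, 2.6, 5]{BXX}}]\label{TBXX}
Suppose all coordinates of $\lambda + \rho$ lie in $\frac12 \Z$. Let $x$ and $x'$ be the subsequences of integer and non-integer coordinates respectively. Then
\[
|\Delta^+| - \GK L(\lambda) = \begin{cases}
F_b(x) + F_b(x') & \text{in type } B,\\
F_b(x) + F_d(x') & \text{in type } C,\\
F_d(x) + F_d(x') & \text{in type } D.
\end{cases}
\]
\end{theorem}

\begin{prop}\label{PGK}
For $\lambda$ as in Theorem~\ref{TB}, we have $\GK L(\lambda) = \dim \m - c$.
\end{prop}

\begin{proof}
Suppose a sequence is partitioned into strictly decreasing subsequences whose sets of values form a chain under inclusion. Then their lengths are the column lengths. Indeed, a union of $j$ strictly decreasing subsequences uses each value at most $j$ times, and the $j$ longest of the given subsequences attain the resulting bound.

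We find such partitions of $x^-$ and $(x')^-$. Each $S_i$ lies in one of these two sequences, and is followed later by its negated reverse. These two strings are regrouped as follows.
\begin{itemize}
\item If $i \geq 1$ and $b_i > 0$, they give the subsequences $(\frac{a_i}{2}, \dots, -\frac{a_i}{2})$ and $(\frac{b_i}{2} - 1, \dots, 1 - \frac{b_i}{2})$, of lengths $a_i + 1$ and $b_i - 1$.
\item If $i = m$ and $b_m = 0$, they give $(\frac{a_m}{2}, \dots, 1, -1, \dots, -\frac{a_m}{2})$, of length $a_m$.
\item If $i = 0$, they give $(\frac{b_0}{2} - 1, \dots, 1 - \frac{b_0}{2})$, of length $b_0 - 1$. In type $D$ one zero is left over. If $b_m = 0$, insert it into the subsequence of the previous item. Otherwise let it be a final subsequence of length $1$.
\end{itemize}
If $j < i$ and $S_i, S_j$ lie in the same sequence, then $b_j \geq a_i + 2$. So the value sets form a decreasing chain when listed by increasing $i$.

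Now apply Theorem~\ref{TBXX}. The column of length $b_0 - 1$ comes first in its diagram. It contributes $\mathsf{o}(b_0 - 1)$ in type $B$ and $\mathsf{e}(b_0 - 1)$ in type $D$. In both cases this is the number of positive roots of $\mathfrak{so}(E_0)$. A column of length $1$ contributes nothing. In all three types, the columns with index $i \geq 1$ contribute $\mathsf{o}(a_i + 1) + \mathsf{e}(b_i - 1)$ if $a_i$ is even, and $\mathsf{e}(a_i + 1) + \mathsf{o}(b_i - 1)$ if $a_i$ is odd. If $b_i = 0$, the contribution is just $\mathsf{o}(a_i) = \mathsf{o}(a_i + 1)$. In every case it equals
\[
\frac{a_i^2 + b_i^2}{4} - \frac{b_i}{2} = \binom{k_i}{2} + \binom{r_i + 1}{2}.
\]
The total is $|\Delta_J^+| + c$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TB}(2),(3)]
Let $V := M(\lambda,J) / \sum_i U\g \cdot w_i$. By Proposition~\ref{Pholes}, there are surjections of rings
\[
\C[X] = \C[\m]/\mathcal{I} \twoheadrightarrow \gr V \twoheadrightarrow \gr L(\lambda).
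\]
The first ring is a domain of dimension $\dim \m - c$, by part~(1). The last ring has the same dimension, by Proposition~\ref{PGK}. So both maps are isomorphisms, which proves~(2).

The ring of functions on symmetric forms of rank at most $b_i$ on $E_{-i}$ has character $\sum_{\ell(\mu) \leq b_i} s_{2\mu}(y)$. Thus $\kappa_i$ is the equivariant Euler characteristic of its minimal free resolution. By Theorem~\ref{Tperfect}, the tensor product of these $m$ resolutions pulls back to a resolution of $\C[X]$ over $\C[\m]$. Hence $\ch \C[X] = \ch \C[\m] \cdot \prod_i \kappa_i$, and (3) follows from~(2).
\end{proof}

\section{Theorem~\ref{TA}: Induction, and the rigid orbits of $G_2$ and $E_6$}\label{SA}

Call an orbit in a reductive Lie algebra \emph{good} if it satisfies the conclusion of Theorem~\ref{TA}. The zero orbit is good. A product of good orbits is good, by taking tensor products.

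\subsection{Reduction to rigid orbits}

Recall that $\bO$ is \emph{induced} from an orbit $\bO' \subseteq \fl_J$ if it meets $\bO' + \m_J$ densely. In that case $\dim \bO = \dim \bO' + 2 \dim \m_J$ \cite[\S 7.1]{CM}. An orbit is \emph{rigid} if it is not induced from any proper Levi subalgebra. The following lemma is a standard consequence of the PBW theorem.

\begin{lemma}\label{Linduce}
An orbit induced from a good orbit is good.
\end{lemma}

\begin{proof}
Let the simple $\fl_J$-module $L'$, of highest weight $\lambda$, strongly quantize a Cohen--Macaulay orbital variety $X'$ of $\bO'$. The set $\bO \cap (\bO' + \m_J)$ is open in $\bO' + \m_J$ and stable under the Levi subgroup. So it meets $x + \m_J$ for every $x \in \bO'$. Hence $\bO$ meets $X := X' + \m_J$ densely. By the dimension formula, $X$ is an orbital variety of $\bO$, and it is clearly Cohen--Macaulay.

Put $\varpi := \sum_{i \notin J} \varpi_i$ and $V_t := U\g \otimes_{U\fp_J} (L' \otimes \C_{t\varpi})$ for $t \in \C$. By the PBW theorem, $\gr V_t = \C[\m_J] \otimes \gr L' = \C[X]$. If $V_t$ is not simple, then it has a maximal vector of weight $\lambda + t\varpi - \beta$, where $\beta$ is a sum of positive roots and $(\varpi, \beta) > 0$. The Casimir element gives $2(\lambda + t\varpi + \rho, \beta) = (\beta, \beta)$. So $V_t$ is simple for all but countably many $t$.
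\end{proof}

\subsection{Types $G_2$ and $E_6$}

The nonzero rigid orbits are $A_1, \widetilde{A}_1$ in $G_2$, and $A_1, 3A_1, 2A_2 + A_1$ in $E_6$; see for example \cite{Pr}. Their dimensions are $6, 8$ and $22, 40, 54$. Each is the only orbit of its dimension \cite[\S 8.4]{CM}.

\begin{prop}\label{Pexc}
These five orbits are good.
\end{prop}

\begin{proof}
Components of associated varieties are orbital varieties. So it suffices to find weights $\lambda$ for which $\gr L(\lambda)$ is a Cohen--Macaulay domain, of dimension $3, 4$ for $G_2$ and $11, 20, 27$ for $E_6$. We use Bourbaki's numbering, so $\alpha_2$ is long in $G_2$.

For the minimal orbit of $E_6$, take the Wallach representation $L(-3\varpi_1)$. Its associated graded ring is the coordinate ring of the cone over the $10$-dimensional spinor variety \cite{Jo92,Wa}, which is a Cohen--Macaulay domain.

In the other four cases, we take $\lambda = t\varpi_k$ and $J = I \setminus \{k\}$, and grade $\g$ by the coefficient of $\alpha_k$. The data are as follows, with $\vartheta$ the highest root.
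\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|l}
\text{orbit} & \lambda & \gamma & |\Delta_\lambda^+| & \g(1) & Z \text{ is spanned by} \\ \hline
A_1 \subseteq G_2 & -\frac23 \varpi_2 & \alpha_1 + \alpha_2 & 3 & S^3 \C^2 & \text{the Hessian coefficients} \\
\widetilde{A}_1 \subseteq G_2 & -\frac12 \varpi_2 & \vartheta & 2 & S^3 \C^2 & \text{the discriminant} \\
3A_1 \subseteq E_6 & -\frac92 \varpi_2 & \vartheta & 16 & \wedge^3 \C^6 & \text{the quartic invariant} \\
2A_2 + A_1 \subseteq E_6 & -\frac83 \varpi_4 & \vartheta - \alpha_2 & 9 & \C^2 \otimes \C^3 \otimes \C^3 & \text{the Hessian coefficients of } \phi
\end{array}
\]
In the last row, $\g(1)$ consists of pairs $(A,B)$ of $3 \times 3$ matrices, and $\phi(A,B)$ is the binary cubic $\det(uA + vB)$. These gradings come from even $\mathfrak{sl}_2$-triples, of type $G_2(a_1)$ in the first two rows, and of types $A_2$ and $D_4(a_1)$ in the last two.

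The integral root system $\Delta_\lambda$ consists of the roots whose coroot has $\alpha_k^\vee$-coefficient divisible by the denominator of $t$. In the four rows it has type $A_2$, $2A_1$, $A_5 + A_1$ and $3A_2$. Its simple roots are $\gamma$ and the $\alpha_j$ for $j \in J$. Since $\langle \rho, \gamma^\vee \rangle$ equals $4, 3, 11, 10$ respectively, we get $\langle \lambda + \rho, \gamma^\vee \rangle = 2$ in each row. Thus $\lambda + \rho$ is regular and dominant for $\Delta_\lambda$. By \cite{Ja79} (see also \cite[\S 2.4]{BXX}),
\[
\ch L(\lambda) = \sum_{w \in W(\Delta_\lambda)} \sgn(w) \ch M(w \bullet \lambda), \qquad
\GK L(\lambda) = |\Delta^+| - |\Delta_\lambda^+|.
\]
The second formula gives the dimensions $3, 4, 20, 27$. The first shows that the highest weight of the maximal submodule of $M(\lambda,J)$ is $s_\gamma \bullet \lambda = \lambda - 2\gamma$. So $\{\gamma\}$ is a hole of $L(\lambda)$.

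In each row, $Z$ is a simple $\fl_J$-module of highest weight $-2\gamma$, and it occurs once in $\C[\g(1)]$. When $\dim Z = 1$, this is because the Levi subgroup has a dense orbit. In the first row, it follows from $S^2(S^3 \C^2) = S^6 \C^2 \oplus S^2 \C^2$. The last row reduces to the first, because the $SL_3 \times SL_3$-invariants of a pair of matrices are generated by the coefficients of $\phi$. By Lemma~\ref{Lsymbol}, $\C[\m_J]/(Z)$ surjects onto $\gr L(\lambda)$.

Since $\dim \m_J = 5, 5, 21, 29$, it remains to show that $\C[\g(1)]/(Z)$ is a Cohen--Macaulay domain of codimension $2, 1, 1, 2$ respectively. In the first row it is the ring of the cone $D$ over the twisted cubic. In the next two rows it is the ring of an irreducible hypersurface.

In the last row it is the ring of $\phi^{-1}(D)$. The open part $\phi^{-1}(D \setminus 0)$ is a $GL_2$-homogeneous bundle over $D \setminus 0$. Its fibre $\phi^{-1}(u^3)$ is the product of $SL_3$ with the nilpotent cone of $\mathfrak{gl}_3$, via $(A,B) \mapsto (A, A^{-1}B)$. So this open part is reduced and irreducible, of dimension $16$. The set $\phi^{-1}(0)$ is a proper closed subset of the irreducible $16$-dimensional variety $\{\det A = \det B = 0\}$. By Theorem~\ref{Tperfect}, it contains no component of $\phi^{-1}(D)$, and $\phi^{-1}(D)$ is Cohen--Macaulay. Hence $\phi^{-1}(D)$ is reduced and irreducible.
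\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}]
We argue by induction on the rank. The simple factors of any proper Levi subalgebra of $\g$ are classical. By Lemma~\ref{Linduce}, we may therefore assume that $\bO$ is rigid and nonzero. There is no such orbit in type $A$. In types $B, C, D$, consecutive parts of a rigid partition, including the trailing zeros, differ by at most $1$ \cite[\S 7.3]{CM}. Equivalently, its columns have distinct lengths, so Theorem~\ref{TB} applies. Types $G_2$ and $E_6$ are covered by Proposition~\ref{Pexc}.
\end{proof}

\section{Theorem~\ref{TC}: Three incompatible holes}\label{SC}

We now go in the opposite direction, from equations to conditions on the highest weight.

\begin{lemma}\label{Lcasimir}
Let $\g$ be reductive, and let $\lambda$ be $J$-scalar. Let $Y \subseteq \m_J$ be a hypersurface whose reduced equation has a $J$-scalar weight $-\beta$. If some weight module $M$ has character $e^\lambda \ch \C[Y]$, then $2(\lambda + \rho, \beta) = (\beta, \beta)$.
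\end{lemma}

\begin{proof}
We have $\ch M = \ch M(\lambda,J) - \ch M(\lambda - \beta, J)$. Decompose $M$ into generalized eigenspaces of the Casimir element. The character of each summand is a possibly infinite combination of characters of Verma modules with the same eigenvalue \cite[\S\S 9.6--9.8]{Kac}, and such expansions are unique. If $\lambda$ and $\lambda - \beta$ gave different eigenvalues, one summand would have character $-\ch M(\lambda - \beta, J)$. This is impossible, so the eigenvalues agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TC}]
First let $n = 7$ and $J = \{1,3,4,6\}$. Using blocks of sizes $2,3,2$, let $X \subseteq \m_J$ be the closure of the set of matrices
\[
x = \begin{pmatrix} 0 & u\varphi & u\psi' + u'\psi \\ 0 & 0 & v\psi \\ 0 & 0 & 0 \end{pmatrix}
\qquad \text{with } \varphi v = 0.
\]
Here $u, u' \in \C^2$ and $v \in \C^3$ are column vectors, while $\psi, \psi' \in \C^2$ and $\varphi \in \C^3$ are row vectors. The variety $X$ is irreducible. The pair $(u\varphi, v\psi)$ contributes $4 + 4 - 1$ to its dimension, and the corner block contributes $3$, so $\dim X = 10$. A general $x \in X$ has rank $2$ and square zero, and so lies in an orbit of dimension $20$. Thus $X$ is an orbital variety.

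Suppose $\ch M = e^\lambda \ch \C[X]$, and put $\lambda_i := \langle \lambda, \alpha_i^\vee \rangle$. The line $M_\lambda$ is killed by $\n$. For $j \in J$, the weight $\lambda - \alpha_j$ does not occur in $M$, so $\lambda_j = 0$ by $\mathfrak{sl}_2$-theory.

For $K \subseteq I$, the weight spaces of $M$ with weights in $\lambda + \Z\Delta_K$ form an $\fl_K$-module. Its character is $e^\lambda \ch \C[X_K]$, where $X_K$ is the closure of the projection of $X$ to $\n \cap \fl_K$. For the three sets $K$ below, the parametrization of $X$ shows that $X_K$ is the indicated hypersurface in $\m_J \cap \fl_K$. The last column is the conclusion of Lemma~\ref{Lcasimir} for $\fl_K$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
K & \text{equation of } X_K & \beta & \text{condition} \\ \hline
\{1,2,3\} & x_{13} x_{24} - x_{14} x_{23} & \alpha_1 + 2\alpha_2 + \alpha_3 & \lambda_2 = -1 \\
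\{4,5,6\} & x_{46} x_{57} - x_{47} x_{56} & \alpha_4 + 2\alpha_5 + \alpha_6 & \lambda_5 = -1 \\
\{2,3,4,5\} & x_{23} x_{36} + x_{24} x_{46} + x_{25} x_{56} & \alpha_2 + \alpha_3 + \alpha_4 + \alpha_5 & \lambda_2 + \lambda_5 = -3
\end{array}
\]
These conditions are inconsistent, so $M$ does not exist.

For $n > 7$, take $X + \m_{\{1, \dots, 6\}}$. This is an orbital variety, as in the proof of Lemma~\ref{Linduce}. It has the same three projections, so the same argument applies.
\end{proof}

\subsection{Concluding remarks and questions}

\begin{enumerate}
\item We have not settled Question~\ref{QJoseph} in types $F_4$, $E_7$ and $E_8$. By Theorem~\ref{TA} and Lemma~\ref{Linduce}, it is enough to treat the rigid orbits of these three algebras, and the minimal orbits are covered by \cite{Jo98}. Can each of the others be handled by a single hole in a maximal parabolic Verma module, as in Proposition~\ref{Pexc}?

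\item Does the resolution of $\C[X]$ used for Theorem~\ref{TB}(3) lift to a resolution of $L(\lambda)$ by parabolic Verma modules? This would parallel the BGG-type resolutions of \cite{KT}.

\item The obstruction in Theorem~\ref{TC} uses only the quadratic Casimir element. Suppose $X$ is an orbital variety of $\mathfrak{sl}_n$ such that, for some $\lambda$, all Verma characters occurring in $e^\lambda \ch \C[X]$ have the same Casimir eigenvalue. Must $X$ be strongly quantizable?
\end{enumerate}

\end{document}
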